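\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\title{Torsion for Elliptic Curves with Everywhere Good Reduction over Number Fields of Prescribed Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

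\begin{abstract}
We determine, up to an absolute constant factor in the threshold, the degrees in which $\Z/M\Z\times\Z/N\Z$ is the torsion subgroup of infinitely many elliptic curves with everywhere good reduction. In particular, such curves attain at least $(2\pi-o(1))\sqrt d$ rational torsion points in every degree $d$. Thus the restrictions on the degree which govern torsion on CM elliptic curves do not extend to elliptic curves with integral $j$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

In 1977, Mazur found all torsion subgroups of elliptic curves over $\Q$ \cite{Mazur}. Merel later showed that if $E$ is an elliptic curve over a number field $F$, then $\#E(F)_{\tors}$ is bounded in terms of $d=[F:\Q]$ alone \cite{Merel}. A nearly linear bound is available when $j(E)$ is an algebraic integer, as it is whenever $E$ has good reduction at every finite place.

\begin{thm}[Hindry, Silverman \cite{HS}]
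If $E$ is an elliptic curve with integral $j$-invariant over a number field $F$ of degree $d\geq 2$, then $\#E(F)_{\tors}\ll d\log d$.
\end{thm}

The best understood curves with integral $j$-invariant are those with \textbf{complex multiplication (CM)}, and for them the factorization of $d$ matters as much as its size. A point of order $N$ on a CM elliptic curve forces $\varphi(N)\mid 12d$; see \cite{Silverberg,BC}. CM torsion is bounded over all fields of prime degree \cite{BCS}. It is also \textbf{typically bounded} \cite{BCP}: for each $\epsilon>0$, it is bounded outside a set of degrees of upper density at most $\epsilon$.

The family of all elliptic curves has none of these properties. Bourdon, Clark, and Stankewicz showed that a point of order $N$ places no divisibility condition on the degree \cite{BCS}. Following an observation of Najman, Clark, Milosevic, and Pollack showed that points of order $N$ exist in every degree $d\geq N^2/12+2$ \cite{CMP}. These arguments give no control over the denominator of $j(E)$, so they leave open the behavior of the intermediate family.

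\begin{question}
In which degrees is a given group the torsion subgroup of an elliptic curve with integral $j$-invariant, or with everywhere good reduction? In particular, is torsion on such curves typically bounded, or bounded in prime degree?
\end{question}

Torsion subgroups of curves with integral $j$-invariant have been classified for $d\leq 3$ \cite{Frey77,MSZ,PWZ}; see \cite{Clark} for local upper bounds. Takeshi constructs curves with everywhere good reduction over fields of a given degree \cite{Takeshi}. The local-global principle of Rumely \cite{Rumely} and Moret-Bailly \cite{MB} provides integral points on modular curves over \emph{some} number field, and Mikkelsen gives an effective form of that principle \cite{Mikkelsen}. We know of no earlier result that prescribes both an arbitrary torsion subgroup and the degree.

Here we answer the second part of Question 1 completely. We answer the first part, up to a constant factor, for groups occurring infinitely often. For $M\mid N$, put
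\[
I(M,N)=\frac{MN^2}{2}\prod_{p\mid N}\left(1-\frac1{p^2}\right).
\]
By the Weil pairing, $\Z/M\Z\times\Z/N\Z$ can occur only in degrees divisible by $\varphi(M)$. Throughout, ``infinitely many elliptic curves'' means curves with infinitely many $j$-invariants, and the field is allowed to vary.

\begin{thm}\label{main}
Let $M\mid N$ with $N\geq5$, let $I=I(M,N)$, and let $d=\varphi(M)e$ with $e\in\Z^+$.
\begin{enumerate}
\item If $e\geq I/6+2$, there are infinitely many elliptic curves $E$ with integral $j$-invariant over number fields $F$ of degree $d$ such that
\[
E(F)_{\tors}\cong\Z/M\Z\times\Z/N\Z.
\]
\item These curves have everywhere good reduction if $N$ is not of the form $p^a$, $2p^a$, or $3p^a$ with $p$ prime. For any $N\geq 5$, they can be chosen with everywhere good reduction if $e\geq 8I+2$.
\end{enumerate}
\end{thm}

\begin{remark}\label{sharp}
Both thresholds have the correct order of magnitude. If $e<7I/1600$, then by theorems of Frey and Abramovich only finitely many $j$-invariants, integral or not, give this group in degree $d$; see Theorem \ref{FA}. The finitely many groups with $N\leq4$ are treated in Remark \ref{small}. We make no claim about the finitely many curves of degree below $7\varphi(M)I/1600$.
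\end{remark}

Since $I(1,N)/6\leq N^2/12$, part (1) covers the whole range obtained in \cite{CMP} for unrestricted $j$-invariants. For example, $\Z/11\Z$ occurs with integral $j$-invariant in every degree $d\geq12$, whereas a CM elliptic curve with a point of order $11$ requires $5\mid d$. Letting the group grow with the degree gives the following.

\begin{cor}\label{lower}
Let $T_{\mathrm{good}}(d)$ be the largest order of the torsion subgroup of an elliptic curve with everywhere good reduction over a number field of degree $d$. Then
\[
\liminf_{d\to\infty}\frac{T_{\mathrm{good}}(d)}{\sqrt d}\geq 2\pi.
\]
Hence torsion on such curves is unbounded on every infinite set of degrees. In particular, it is neither typically bounded nor bounded in prime degree.
\end{cor}

Our strategy is that of Moret-Bailly \cite{MB}: trivialize a line bundle along the boundary of an arithmetic surface, extend the trivialization to a global section, and take its zeros. In general one passes to a power of the bundle twice, first to kill its class on the boundary and then to kill $H^1$, and this loses control of the degree. On a modular curve we avoid both steps. A twist by a vertical divisor kills $H^1$ without changing the degree. If the twist is chosen symmetrically, then its restriction to each cusp is a principal ideal, however large the class group of that cusp may be.

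\section{Background and Notation}

Fix $M\mid N$ with $N\geq5$. Let $Y=Y_1(M,N)$ be the fine moduli scheme over $\Q$ of triples $(E,Q,P)$, where the points $Q,P$ define an embedding $\Z/M\Z\times\Z/N\Z\hookrightarrow E$. It is an integral curve whose field of constants is $k=\Q(\zeta_M)$. Let $X$ be its smooth compactification. Regarded as a curve over $k$, it has genus $g$ and $s$ geometric cusps, and the map $j$ has degree $I=I(M,N)$. There are no elliptic points, so the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
2g-2+s=I/6.
\end{equation}
Degrees of divisors on $X$ are always taken over $k$.

\begin{thm}[Abramovich \cite{Abramovich}, Frey \cite{Frey94}]\label{FA}
The geometric gonality of $X/k$ is at least $7I/800$. If $X$ has infinitely many points of degree at most $e$ over $k$, then this gonality is at most $2e$.
\end{thm}

Let $\XX$ be the normalization of the $j$-line $\PP^1_\Z$ in the function field of $X$, and let $Z\subset\XX$ be the preimage of $j=\infty$ with its reduced structure. We call the irreducible components of $Z$ \textbf{cusps}. A closed point of $X$ whose closure in $\XX$ misses $Z$ has integral $j$-invariant. The group $\Delta=(\Z/M\Z)^\times$ acts on $\XX$, preserving $Z$, by
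\[
\delta_a(E,Q,P)=(E,aQ,P).
\]

When $M=N$ we write $Y(N)$ and $\XX(N)$. The group $\GL_2(\Z/N\Z)$ acts on these by changing the basis $(P_1,P_2)$ of the $N$-torsion. The map $(P_1,P_2)\mapsto(\frac NMP_1,P_2)$ induces a finite surjection $\XX(N)\to\XX$, under which $\diag(a,1)$ descends to $\delta_a$. We need the following form of the irreducibility of Igusa curves.

\begin{thm}[{Igusa; see \cite[Chapters 10, 12, 13]{KM}}]\label{Igusa}
Let $p$ be prime, and write $N=p^nN'$ with $n\geq0$ and $p\nmid N'$. The subgroup $\SL_2(\Z/N'\Z)$ of $\GL_2(\Z/N\Z)$ maps each irreducible component of the fiber of $\XX(N)$ over $p$ to itself.
\end{thm}

We also use standard facts on arithmetic surfaces \cite[\S\S8.3, 9.1, 9.3]{Liu}. The surface $\XX$ has a minimal desingularization $\pi:\SSS\to\XX$. It is projective over $\Z$, and the action of $\Delta$ lifts to it. Let $K$ be a divisor representing $\omega_{\SSS/\Z}$. If $C$ is a vertical prime divisor, then $\OO(K+C)|_C$ is the dualizing sheaf of $C$. The fiber of $\SSS$ over a prime of $k$ is connected, and the intersection form on $\Q$-divisors supported on it is negative semidefinite, with kernel spanned by the fiber.

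\section{Constructing Integral Points of Prescribed Degree}

In this section we find, for each $e\geq I/6+2$, a function of degree $e$ on $X$ whose fibers over $\Z$ consist of points with integral $j$-invariant.

\subsection{Principal ideals and vanishing}

\begin{lem}\label{principal}
Let $R$ be $\Z[\zeta_m]$ or its real subring $\Z[\zeta_m]^+$. For every prime $p$, the product of the primes of $R$ above $p$ is principal.
\end{lem}

\begin{proof}
We may assume $m\not\equiv2\pmod4$. The ideal in question is the radical of $pR$. If $p\nmid m$, it is $pR$. Otherwise let $p^n$ exactly divide $m$. Then $\varpi=1-\zeta_{p^n}$ generates the radical in $\Z[\zeta_m]$. If $m=p^n$, then $\varpi\overline{\varpi}$ generates the radical in $\Z[\zeta_m]^+$.

Suppose $m\neq p^n$. Then $\eta=1-\zeta_m$ is a unit, and $\eta/\overline\eta=-\zeta_m$ generates the roots of unity of $\Q(\zeta_m)$. Since $\varpi/\overline\varpi$ is a root of unity, $\varpi\eta^i$ is real for some $i$. This element generates $\varpi\Z[\zeta_m]\cap\Z[\zeta_m]^+$, which is the radical in $\Z[\zeta_m]^+$.
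\end{proof}

The next lemma is a known case of Kawamata--Viehweg vanishing for surfaces; compare \cite[Theorem 10.4]{Kollar}. We include the short proof.

\begin{lem}\label{vanish}
Let $A$ be a divisor on $\SSS$, and let $B$ be a vertical $\Q$-divisor with coefficients in $[0,1)$. If $(A-K-B)\cdot C>0$ for every vertical prime divisor $C$, then $H^1(\SSS,\OO(A))=0$.
\end{lem}

\begin{proof}
The group $H^1(\SSS,\OO(A))$ is finitely generated. By the theorem on formal functions, it is enough to show that $H^1(U,\OO(A)|_U)=0$ for every effective vertical divisor $U$. We induct on the sum of the coefficients of $U$.

Suppose $U\neq0$, and write $U-B=U_1-U_2$, where $U_1,U_2$ are effective with no common component. The coefficients of $B$ lie in $[0,1)$, so $U_1$ has the same support as $U$. Since
\[
(U-B)\cdot U_1=U_1^2-U_1\cdot U_2\leq0,
\]
some component $C$ of $U$ has $(U-B)\cdot C\leq0$. For this component,
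\[
(A-U+C)\cdot C-(K+C)\cdot C=(A-K-B)\cdot C-(U-B)\cdot C>0.
\]
Duality on $C$ gives $H^1(C,\OO(A-U+C)|_C)=0$. The induction is completed by the exact sequence
\[
0\to\OO(A-U+C)|_C\to\OO(A)|_U\to\OO(A)|_{U-C}\to0.\qedhere
\]
\end{proof}

\subsection{Describing the cusps}
The following description comes from the Tate curve, as in \cite[Chapters 8, 10]{KM}.

\begin{lem}\label{cusps}
The cusps of $\XX$ have the following properties.
\begin{enumerate}
\item They are pairwise disjoint. Each cusp $c$ is $\Spec R_c$, where $R_c$ is $\Z[\zeta_m]$ or $\Z[\zeta_m]^+$ for some $m\mid N$. Each closed point of $c$ lies on exactly one vertical prime divisor.
\item The completion of $\XX$ along $c$ has ring $R_c[[t]]$, with $c$ given by $t=0$, except possibly for a single cusp $c^*$ when $M=1$.
\item There is a cusp $c_0\neq c^*$ which is preserved by $\Delta$ and has $R_{c_0}=\Z[\zeta_M]$.
\end{enumerate}
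\end{lem}

\begin{proof}
The completion of $\PP^1_\Z$ along $j=\infty$ has ring $\Z[[1/j]]=\Z[[q]]$. Let $\Omega$ be its fraction field. By excellence, normalization commutes with this completion. So the completion of $\XX$ along $Z$ has one factor for each Galois orbit of pairs $\pm(Q,P)$ on the Tate curve over $\Omega$. That factor is the integral closure of $\Z[[q]]$ in the field of definition of $\pm(Q,P)$.

As a Galois module, the torsion of the Tate curve is $\mu_\infty q^{\Q}/q^{\Z}$. Write $\langle Q,P\rangle=\Lambda/q^{\Z}$. Then
\[
\Lambda=\mu_m\times t^{\Z},\qquad t^w\in\mu_mq,\qquad mw=MN
\]
for some $t$ and some positive integers $m\mid N$ and $w$. Since $\langle Q,P\rangle$ contains the $M$-torsion, $q^{1/M}\in\Lambda$ and $M\mid w$. The field of definition of $(Q,P)$ is $\Omega(\zeta_m,t)$, in which the integral closure of $\Z[[q]]$ is $\Z[\zeta_m][[t]]$.

This ring is the desired factor unless some automorphism $\sigma$ sends $(Q,P)$ to $-(Q,P)$. If one does, the factor is the ring of $\sigma$-invariants. In that case $\sigma(\zeta_m)=\zeta_m^{-1}$ and $\sigma(t)\in t^{-1}q^{\Z}$. Since $\sigma(t)/t$ is a root of unity, $w\leq2$. There are two possibilities.

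If $w=M$, we can take $t=q^{1/w}$. Then $\sigma(t)=t$, and the invariant ring is $\Z[\zeta_m]^+[[t]]$.

If $M=1$ and $w=2$, we can take $t$ to represent $P$. Then $t^2=\xi q$ with $\xi$ a primitive $(N/2)$th root of unity. All such $t$ are Galois conjugate, so they give one cusp $c^*$. The constant terms of the $\sigma$-invariant series form the ring $\Z[\zeta_m]^+$.

In $\Z[\zeta_m][[t]]$, the primes minimal over $p$ are the ideals $\pp[[t]]$ with $\pp\mid p$, and exactly one of them is contained in $(\pp,t)$. The corresponding uniqueness passes to $\sigma$-invariants. This proves (1) and (2).

For (3), take $(Q,P)=(\zeta_M,q^{1/N})$. Here $m=M$ and $w=N>2$, and each pair $(aQ,P)$ with $a\in\Delta$ is Galois conjugate to $(Q,P)$.
\end{proof}

\begin{lem}\label{orbit}
Let $c$ be a cusp and $p$ a prime. The vertical prime divisors over $p$ which meet $c$ lie in a single $\Delta$-orbit.
\end{lem}

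\begin{proof}
Choose a basis $\beta$ of the $N$-torsion of the Tate curve lying over $c$. It defines an embedding of the function field of $\XX(N)$ in the fraction field of $\Z[\zeta_N][[q^{1/N}]]$. For a prime $\PPP\mid p$ of $\Z[\zeta_N]$, the valuation attached to $\PPP[[q^{1/N}]]$ determines a vertical prime divisor $C(\beta,\PPP)$ of $\XX(N)$. As $\PPP$ varies, the images of these divisors in $\XX$ are the divisors in the statement.

Write $N=p^nN'$ with $p\nmid N'$. Let $\sigma_a$ send $\zeta_N$ to $\zeta_N^a$ and fix $q^{1/N}$. Since $p$ is totally ramified in $\Q(\zeta_{p^n})$, the $\sigma_a$ with $a\equiv1\pmod{p^n}$ permute the primes $\PPP$ transitively. For such $a$ we have $\sigma_a\beta=\gamma\beta$, where $\det\gamma=a$ and $\gamma\equiv1\pmod{p^n}$. Thus $\gamma\in\diag(a,1)\SL_2(\Z/N'\Z)$, and Theorem \ref{Igusa} gives
\[
C(\beta,\sigma_a^{-1}\PPP)=C(\sigma_a\beta,\PPP)=\gamma\, C(\beta,\PPP)=\diag(a,1)\,C(\beta,\PPP).
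\]
The lemma follows on projecting to $\XX$.
\end{proof}

\subsection{Choosing the vertical twist}

\begin{lem}\label{twist}
Let $e>I/6$ be an integer. There is a vertical Weil divisor $W$ on $\XX$ such that $D=ec_0+W$ satisfies the following.
\begin{enumerate}
\item $H^1(\XX,\OO(D-Z))=0$.
\item $\OO(D)$ is invertible near $Z$, and $\OO(D)|_Z\cong\OO_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde c_0$ and $\tilde Z$ be the strict transforms of $c_0$ and $Z$ on $\SSS$. By \eqref{RH}, the divisor $A_0=e\tilde c_0-\tilde Z-K$ has degree $e-I/6>0$ on $X$. Choose an ample $\Q$-divisor $H$ on $\SSS$ with the same degree on $X$. Then $H-A_0$ has intersection number zero with the fiber over each prime of $k$. Hence there is a vertical $\Q$-divisor $V$, supported on the finitely many reducible fibers, with $V\cdot C=(H-A_0)\cdot C$ for every vertical prime divisor $C$. In particular,
\begin{equation}\label{positive}
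(A_0+V)\cdot C>0\quad\text{for every such }C.
\end{equation}

We adjust $V$ in two ways, each of which preserves \eqref{positive}. The class of $A_0$ is $\Delta$-invariant, so by averaging we may assume that $V$ is $\Delta$-invariant. If the cusp $c^*$ exists, then $M=1$ and $\Delta$ is trivial. By Lemma \ref{orbit}, only one prime divisor of $\XX$ over each $p$ then meets $c^*$. Adding rational multiples of finitely many fibers to $V$, we may assume that the strict transforms of these divisors have coefficient zero in $V$.

Let $\lceil V\rceil$ be obtained by rounding up each coefficient, and put $W=\pi_*\lceil V\rceil$. We apply Lemma \ref{vanish} with
\[
A=e\tilde c_0-\tilde Z+\lceil V\rceil,\qquad B=\lceil V\rceil-V.
\]
Since $A-K-B=A_0+V$, we obtain $H^1(\SSS,\OO(A))=0$. The Leray spectral sequence gives $H^1(\XX,\pi_*\OO(A))=0$. The natural inclusion $\pi_*\OO(A)\subset\OO(D-Z)$ is an isomorphism outside finitely many closed points, so it is surjective on $H^1$. This proves (1).

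For (2), we may consider each cusp separately. The support of $D$ misses $c^*$. Let $c$ be any other cusp. By Lemma \ref{cusps}, the surface $\XX$ is regular along $c$, so $D$ is Cartier there. The bundle $\OO(c_0)|_c$ is trivial: either $c$ is disjoint from $c_0$, or $c=c_0$ and $t$ generates its conormal bundle. The vertical prime divisor through a prime $\pp$ of $R_c$ is defined by $\pp[[t]]$ in $R_c[[t]]$, so it meets $c$ at $\pp$ with multiplicity one. Since $W$ is $\Delta$-invariant, Lemma \ref{orbit} shows that
\[
W|_c=\sum_p n_{p}\sum_{\pp\mid p}\pp
\]
for some integers $n_p$ depending on $c$. This divisor is principal by Lemma \ref{principal}.
\end{proof}

\begin{prop}\label{pencil}
Let $e\geq I/6+2$ be an integer. There is a morphism $u:X\to\PP^1_k$ of degree $e$ such that, for every $n\in\Z$, all points of $u^{-1}(n)$ lie in $Y$ and have integral $j$-invariant.
\end{prop}

\begin{proof}
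Take $D$ as in Lemma \ref{twist}. The exact sequence
\[
0\to\OO(D-Z)\to\OO(D)\to\OO(D)|_Z\to0
\]
shows that some $f\in H^0(\XX,\OO(D))$ generates $\OO(D)$ at every point of $Z$.

By \eqref{RH}, the restriction of $D-Z$ to $X$ has degree $e-s\geq2g$, so it is base point free. We may therefore choose a section $h$ of this restriction which vanishes at none of the zeros of $f$ on $X$. After multiplying by a positive integer, we have $h\in H^0(\XX,\OO(D-Z))$. The zeros of $f$ are not cusps, so $f$ and $h$ have no common zero on $X$ as sections of $\OO(D)$. Thus $u=-f/h$ has degree $e$.

For $n\in\Z$, the fiber $u^{-1}(n)$ is the zero locus of $f+nh$ on $X$. This section agrees with $f$ on $Z$, so its divisor of zeros on $\XX$ is disjoint from $Z$. Hence the closure of each point of $u^{-1}(n)$ misses $Z$.
\end{proof}

\section{Identifying the Torsion Subgroups}

It remains to select fibers of $u$ which are irreducible and give no additional torsion, and then to pass from integrality to good reduction. For a multiple $L$ of $N$, let $G_L$ be the group of automorphisms of $(\Z/L\Z)P_1\oplus(\Z/L\Z)P_2$ which fix $\frac LMP_1$ and $\frac LNP_2$.

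\begin{lem}\label{Hilbert}
Let $d=\varphi(M)e$ with $e\geq I/6+2$, and let $L$ be a multiple of $N$. There are infinitely many elliptic curves $E$ with integral $j$-invariant over number fields $F$ of degree $d$ such that
\begin{enumerate}
\item the Galois image on $E[L]$ is $G_L$ for a suitable basis $P_1,P_2$, and
\item $E(F)_{\tors}=\langle\frac LMP_1,\frac LNP_2\rangle\cong\Z/M\Z\times\Z/N\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We may replace $L$ by a multiple. By Merel's theorem, we may thus assume that $L$ kills the torsion subgroup of every elliptic curve over a number field of degree $d$.

The map $Y(L)\to Y$ given by $(P_1,P_2)\mapsto(\frac LMP_1,\frac LNP_2)$ is a $G_L$-torsor, and $Y(L)$ is integral. Take $u$ as in Proposition \ref{pencil}, so that $[\Q(Y):\Q(u)]=\varphi(M)e=d$. Apply Hilbert's irreducibility theorem to the finite extension $\Q(Y(L))/\Q(u)$. For infinitely many $n\in\Z$, the fiber of $Y(L)$ over $n$ is a single closed point of full degree. For these $n$, the fiber $u^{-1}(n)$ is a single point with residue field $F$ of degree $d$, and the torsor over this point is connected. The corresponding curve $E/F$ therefore satisfies (1), and $j(E)$ is integral. Distinct $n$ give distinct points of $Y$, so infinitely many $j$-invariants arise.

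The group $G_L$ contains the maps
\[
(P_1,P_2)\mapsto(P_1+MP_2,P_2)\quad\text{and}\quad(P_1,P_2)\mapsto(P_1,P_2+NP_1).
\]
If both fix $xP_1+yP_2$, then $Mx\equiv Ny\equiv0\pmod L$. This proves (2).
\end{proof}

\begin{lem}\label{good}
Let $E/F$ have integral $j$-invariant and a rational point of order $N$. Suppose that for every prime $p$, the prime-to-$p$ part of $N$ is at least $4$. Then $E$ has everywhere good reduction.
\end{lem}

\begin{proof}
Fix a place above $p$. There $E$ has potentially good reduction, and inertia acts on the prime-to-$p$ torsion through automorphisms of the reduced curve \cite[\S2]{ST}. An automorphism $\alpha\neq1$ satisfies $\deg(\alpha-1)=2-\operatorname{tr}\alpha\leq4$, with equality only for $\alpha=-1$. So it fixes no point of order at least $4$. Inertia does fix such a point of order prime to $p$, and hence it acts trivially. The criterion of N\'eron--Ogg--Shafarevich gives good reduction.
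\end{proof}

When $N$ fails this hypothesis, we adjoin an auxiliary level and then remove it by an isogeny.

\begin{lem}\label{isogeny}
Let $M\mid N$ be any positive integers, and let $r$ be odd, squarefree, and prime to $N$. Suppose that for every prime $p$, the prime-to-$p$ part of $rN$ is at least $4$. If $e\geq I(M,rN)/6+2$, then $\Z/M\Z\times\Z/N\Z$ is the torsion subgroup of infinitely many elliptic curves with everywhere good reduction over number fields of degree $\varphi(M)e$.
\end{lem}

\begin{proof}
The hypothesis forces $rN\geq5$. Apply Lemma \ref{Hilbert} to the pair $(M,rN)$ with $L=r^2N$. The resulting curves $E/F$ have everywhere good reduction by Lemma \ref{good}. Let $\psi:E\to E'$ be the quotient by the rational point $\frac LrP_2$. Then $E'$ has everywhere good reduction, and infinitely many values $j(E')$ arise because $\psi$ has fixed degree $r$. The prime-to-$r$ part of $E'(F)_{\tors}$ is that of $E(F)_{\tors}$, namely $\Z/M\Z\times\Z/N\Z$.

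Let $\ell\mid r$ be prime. The points $R_1=\psi(\frac L\ell P_1)$ and $R_2=\psi(\frac L{\ell^2}P_2)$ form a basis of $E'[\ell]$. The $\ell$-primary factor of the Galois image on $E[L]$ contains the maps
\[
(P_1,P_2)\mapsto(-P_1,P_2)\quad\text{and}\quad(P_1,P_2)\mapsto(P_1,P_2+\ell P_1).
\]
They send $(R_1,R_2)$ to $(-R_1,R_2)$ and $(R_1,R_2+R_1)$. Since $\ell$ is odd, they have no common nonzero fixed vector. Thus $E'(F)[\ell]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemma \ref{Hilbert}. If $N$ is not of the form $p^a$, $2p^a$, or $3p^a$, then Lemma \ref{good} applies to these curves. Otherwise one of the primes $r\in\{5,7\}$ does not divide $N$. Since $N\geq5$, this $r$ satisfies the hypotheses of Lemma \ref{isogeny}. Finally,
\[
I(M,rN)/6+2=(r^2-1)I/6+2\leq8I+2.\qedhere
\]
\end{proof}

\begin{remark}\label{small}
For $N\leq4$, Lemma \ref{isogeny} applies with $r=35$. So every group $\Z/M\Z\times\Z/N\Z$ occurs infinitely often with everywhere good reduction in all sufficiently large degrees divisible by $\varphi(M)$.
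\end{remark}

\begin{proof}[Proof of Corollary \ref{lower}]
Fix an integer $y\geq5$, and put $\kappa_y=\prod_{p\leq y}(1-p^{-2})$. For large $d$, let $N$ be the largest multiple of $y!$ with $\kappa_yN^2/6+2\leq d$. Then $30\mid N$ and $I(2,N)\leq\kappa_yN^2$. By Theorem \ref{main}, the group $\Z/2\Z\times\Z/N\Z$ occurs with everywhere good reduction in degree $d$. Hence
\[
T_{\mathrm{good}}(d)\geq2N\sim2\sqrt{6d/\kappa_y}\qquad(d\to\infty).
\]
The result follows since $\kappa_y\to6/\pi^2$ as $y\to\infty$.
\end{proof}

\end{document}
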